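# Synchronization of Strange Non-Chaotic Attractors at Arbitrarily Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two unidirectionally coupled series LCR circuits, each containing a Chua's diode with slightly rounded corners and driven by two sinusoids. For overdamped circuits and slow forcing, we prove that there is a forcing amplitude at which two mirror-image strange non-chaotic attractors (SNAs) coexist. Without coupling, circuits on different attractors never synchronize. With any coupling ε > 0 they synchronize completely, for almost every forcing phase, almost every state of the drive and every state of the response. The synchronization threshold is therefore exactly zero. For golden-mean forcing, circuits started in opposite basins need a time $\varepsilon^{-1/2+o(1)}$ to synchronize.

*Keywords:* Synchronization, strange non-chaotic attractors, unidirectional coupling

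## I. Introduction

Strange non-chaotic attractors combine an irregular geometry with negative Lyapunov exponents. They were described by Grebogi *et al.* [1] in quasiperiodically forced systems. Their existence has since been proved for several classes of forced maps and scalar differential equations [2–5].

Synchronization of coupled systems is usually examined by the drive–response method and the master stability function (MSF) [6]. Ramaswamy [7] observed that two systems on the *same* SNA synchronize under common forcing, without coupling. Rajasekar [8] recently proved synchronization by common forcing for a class of circle maps with a single attracting graph. Coupled maps with SNAs have been studied numerically [9].

When the two systems lie on *different* attractors, coupling is needed, and a local test such as the MSF cannot say how much. Sivaganesh and Arulgnanam [10] considered this situation for the forced series LCR circuit. They solved the difference equations that hold while both circuits occupy regions of equal slope. They associated synchronization with the value ε = 0.1157, at which a pair of eigenvalues becomes complex, and inferred convergence from plots and a computed MSF.

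Here we prove global synchronization of coexisting SNAs in this circuit, determine the exact threshold, and find the exponent of the synchronization time. The threshold is zero, which is impossible for coexisting smooth attracting tori. We know of no earlier proof of such a result. Our parameters differ from those of the numerical example in [10]: the inductance is smaller, the forcing is slow, the second source is weak, and the corners of the diode are rounded.

The construction of the attractors adapts the method of nested critical intervals developed in [3–5, 11]. An exponent close to 1/2 was observed numerically in a related setting, the intermittency route to SNAs [12].

Section II gives the circuit equations and constructs the two attractors. Section III proves the synchronization results and deduces from them that the attractors are strange.

## II. Circuit Equations and Dynamics

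After a choice of the time origin, the normalized equations [10] for $v=(x,y)$ are

$$\dot x=y-g(x),\qquad \dot y=-\sigma y-\beta x+F(t), \tag{1}$$

$$F(t)=-f_1\sin\omega t+f_2\sin\big(\theta+r\omega(t-T/2)\big),\qquad T=\pi/\omega .$$

We make three assumptions.

**(H1)** $\beta,\sigma>0$, $\;a<-\beta/\sigma<b$, and $\sigma>b-a+2\sqrt\beta$.

**(H2)** The function $g$ is odd, $C^2$, and convex for $x\ge0$. It equals Chua's characteristic $bx+\frac12(a-b)(|x+1|-|x-1|)$ whenever $\big||x|-1\big|\ge\eta$.

**(H3)** For some $\tau\ge1$, $\;\inf_{k\ge1}k^{\tau}\operatorname{dist}(kr,\mathbb Z)>0$.

Assumption (H1) makes the unforced circuit bistable and overdamped. The diode and resistors of [10] give $a=-1.0944$, $b=-0.5904$ and $\sigma=1.01388\beta$. Then (H1) holds for $\beta\ge5$, for example with a 4 mH inductor in place of the 18 mH one. The ratio $r=1/(1+\sqrt5)$ used in [10] satisfies (H3) with $\tau=1$.

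An *invariant graph* is a measurable function $X(\theta)$ such that the solution starting from $X(\theta)$ at time 0 reaches $X(\theta+2\pi r)$ at time $2T$. Following [5], we call it an SNA if its largest Lyapunov exponent is negative and it has no continuous version. Put $F_c=-(\beta+\sigma a)>0$.

**Theorem 1.** *Assume (H1) and (H3). For every sufficiently small $\ell>0$, with $\kappa=\ell^4$, there are $\eta_0,T_0>0$ with the following property. Suppose that $g$ satisfies (H2) and*

$$T\ge T_0,\qquad \eta\le\eta_0,\qquad \max|g_{xx}|\le e^{\kappa T},\qquad e^{-\ell^2T}\le f_2\le e^{-\ell^3T}.$$

*Then there is an amplitude $f_1$, with $|f_1-F_c|\le\kappa^2F_c$, for which Eq. (1) has two invariant graphs $X^\pm$ with these properties.*

*(a) Both have negative largest Lyapunov exponent. For almost every $\theta$, their trajectories satisfy $x^+>1$ and $x^-<-1$ simultaneously at arbitrarily large times.*

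*(b) For almost every $\theta$, the plane consists of their two basins, each with nonempty interior, and a null set $\Sigma(\theta)$.*

*(c) Neither graph agrees almost everywhere with a continuous function on any interval. In particular, both are SNAs.*

For a fixed rounding of the diode, the bound on $g_{xx}$ holds once the forcing is slow enough.

Below, $C$ denotes constants depending only on $a,b,\beta,\sigma,r$, and $C_\ell$ may also depend on $\ell$. We first take $\ell$ small, then $\eta_0$ small and $T_0$ large. We put $m=\kappa^2F_c$ and assume $|f_1-F_c|\le m$.

### A. The two wells

With $\mu=\sqrt\beta$ and $z=y+\mu x$, Eq. (1) becomes

$$\dot x=z-\mu x-g(x),\qquad \dot z=-(\sigma-\mu)z+\mu\big[(\sigma-2\mu)x-g(x)\big]+F. \tag{2}$$

Since $a\le g_x\le b<\sigma-2\mu$, this system is strongly cooperative. We order states componentwise in $(x,z)$. By the comparison theorem [13], ordered solutions remain ordered, and raising the vector field raises the solution. Assumption (H1) also gives $\sigma+a>0$ and $\mu+b>0$.

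For constant forcing $u\ge-F_c+m/4$ there is an equilibrium $P(u)$ with

$$x=1+\frac{u+F_c}{\beta+\sigma b}>1+\eta .$$

It increases strictly with $u$ in both components. Put $P=P(-F_c+m)$ and $Q=P(u_0)$, with $u_0$ large.

Equation (1) is a stable linear system of slope $b$ plus bounded terms. Hence, for forcing bounded by $2F_c$, the order interval $\mathcal K=[-Q,Q]$ is forward invariant and every solution eventually stays in its interior. We define the *wells*

$$W^+=[P,Q],\qquad W^-=-W^+ .$$

*Step* $k$ is the interval $[kT,(k+1)T]$. Its *core* and its *collar* consist of the times within $\ell T$ and $\kappa T$ of its midpoint, respectively. If $v(t)$ is a solution, then $(-1)^kv(t+kT)$ is a solution with phase

$$\theta_k=\theta+k\rho,\qquad \rho=\pi(1+r).$$

Statements about step 0 therefore transfer to step $k$, with the wells exchanged when $k$ is odd.

Let $\mathcal C$ be the collar of step 0. We shall also use the biased forcing

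$$\Phi=F-\bar c-c\,\mathbf 1_{\mathcal C},\qquad |\bar c|\le m,\quad |c|\le F_c/2 .$$

Outside the collars, $|\Phi|\le(F_c+m)\cos\pi\kappa+f_2+m\le F_c-2m$.

**Lemma 1.** *Solutions in $\mathcal K$ with forcing $\Phi$ have the following properties.*

*(i) They can leave $W^+$ only during even collars, and $W^-$ only during odd collars.*

*(ii) Outside the collars, they lie in a well or satisfy $|x|<1-\eta$, except for a total time $C_\ell$ in each step.*

*(iii) They enter $W^-$ during any subinterval of $\mathcal C$ longer than $C_\ell$ on which $\Phi\le-F_c-m/4$.*

*Proof.* Part (i) follows by comparison with $\pm P$.

Put $q(x)=\beta x+\sigma g(x)$ and $E=q(x)-\Phi$. Then

$$\ddot x+(\sigma+g_x)\dot x+E=0 .$$

A step has at most three pieces on which $\Phi$ is smooth, and on each of them $\int|\dot\Phi|\,dt\le C$. Multiplying by $\dot x$ and integrating gives $\int\dot x^2dt\le C$. Multiplying by $E$ and integrating by parts gives $\int E^2dt\le C+C(\int E^2dt)^{1/2}$. Thus, except for a total time $C_\ell$, both $|\dot x|$ and $|E|$ are below any prescribed small multiple of $m$.

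Consider such a time outside the collars. Then $|q(x)|<F_c-m$, which excludes the rounded corners if $\eta_0$ is small. If $x>1+\eta$, the state is close to $P(\Phi)\ge P(-F_c+2m)$, so it lies in $W^+$. The case $x<-1-\eta$ is symmetric. This proves (ii).

For (iii), note that $q\ge-F_c$ on $[-1-\eta,\infty)$. At such a time the state is therefore close to $-P(-\Phi)$, and it lies in $W^-$. ∎

### B. Growth of differences

Differences and derivatives of solutions satisfy equations of the form

$$\dot e_x=e_y-\chi(t)e_x+h_1,\qquad \dot e_y=-\sigma e_y-\beta e_x+h_2, \tag{3}$$

where $\chi\in[a,b]$ is a secant or tangent slope of $g$. We triangularize Eq. (3) by the usual Riccati transformation.

The function $H(p)=p-\beta/(\sigma-p)$ increases for $p<\sigma-\mu$, up to the value $\sigma-2\mu>b$. Define $\alpha$ and $\gamma$ in this range by $H(\alpha)=b$ and $H(-\gamma)=a$. Both are positive, because $H(0)=-\beta/\sigma$.

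On a given time interval, solve

$$\dot p=(\sigma-p)\big(H(p)-\chi\big)$$

backward from $p=0$ at the right endpoint. The solution stays in $[-\gamma,\alpha]$. Put $\psi=\exp\int p\,dt$ and $\xi=e_y+(\sigma-p)e_x$. Differentiation gives

$$\frac{d}{dt}(\psi\xi)=\psi\,[h_2+(\sigma-p)h_1],\qquad \dot e_x=\xi-(\sigma-p+\chi)e_x+h_1 . \tag{4}$$

Here $\sigma-p+\chi>\mu$, since $\alpha<b+\mu$.

The integral of $H(p)-\chi=-\frac{d}{dt}\ln(\sigma-p)$ is bounded, and $H$ has a positive minimum slope on $[-\gamma,\alpha]$. Let $N_a$ and $N_b$ be the total times in $[s,t]$ at which $\chi\ne a$ and $\chi\ne b$. Then

$$\alpha(t-s)-CN_b-C\;\le\;\int_s^tp\;\le\;-\gamma(t-s)+CN_a+C. \tag{5}$$

If $h_1=h_2=0$ and $e\ge0$, then $\xi=e_z+(\sigma-p-\mu)e_x$ is comparable to $|e|$. Hence

$$C^{-1}e^{-\int_s^tp}\,|e(s)|\le|e(t)|\le Ce^{-\int_s^tp}\,|e(s)| . \tag{6}$$

By linearity, the upper bound holds for every $e$.

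### C. The safety margin

We shall construct nested closed phase intervals $I_1\supset I_2\supset\cdots$ of radii $\delta_n$. Put $M_0=0$ and

$$\Delta_n=f_2^{\,M_n+2},\qquad \delta_{n+1}=12(\Delta_n/f_2)^{1/2},\qquad 4^n\le M_n\le2\cdot4^n\quad(n\ge1).$$

For $n\ge1$ we have $\delta_{n+1}\le\delta_n/3$ and $\delta_n\le12f_2^{M_n/16}$.

Let $D_j$ be the set of integers $k$ with $\operatorname{dist}(k\rho,2\pi\mathbb Z)\le2\delta_j$. By (H3), its elements are at least $R_j=\delta_j^{-1/\tau}/C$ apart. For large $T_0$, whatever the choice of the integers $M_j$,

$$\sum_{j\ge1}\frac{2M_j+3}{R_j}\le\frac{\ell}{3}. \tag{7}$$

We choose $M_n$ successively so that

$$\operatorname{dist}(M_n,D_j)>M_j+1\qquad(1\le j<n). \tag{8}$$

This is possible. The element $0\in D_j$ excludes no candidate, and by Eq. (7) the other elements exclude at most $\ell\,4^n$ candidates in all.

The *index* $i$ stands for the time $iT$. Step $k$ is a *$j$-visit* if $\theta_k\in I_j$, and its *$j$-block* is the index interval $[k-M_j,k+M_j+1]$. Distinct $j$-blocks are disjoint. By Eq. (8), no block of lower level contains an endpoint of an $n$-block.

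An index interval is *$n$-complete* if it contains no $n$-visit and contains the $j$-block of each of its $j$-visits, for $1\le j<n$.

Let $A=e^{C_0\kappa T}$, where the constant $C_0$ is fixed in the next proof. The induction hypothesis for $n\ge1$ is the following.

**(A$_n$)** Let $c=0$ and $|\bar c|\le\Delta_{n-1}/A$. A solution lying in a well at the start of an $n$-complete interval lies in that well at its end. The same holds for the core of any step that is not a 1-visit.

The *window* of level 0 is the core of step 0. The window of level $n\ge1$ is the index interval $[-M_n,M_n+1]$. The next lemma measures how much bias the upper well can tolerate in this window.

**Lemma 2.** *Let $n=0$ and let $\theta$ be arbitrary. Alternatively, let $n\ge1$, $\theta\in I_n$ and $|\bar c|\le\Delta_{n-1}/A$, and assume (A$_n$). There is a margin $B_n(\theta)$, of class $C^2$ in $\theta$ and jointly continuous in $(\theta,f_1)$, with these properties.*

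*(i) A solution that starts the window in $W^+$ ends it in $W^+$ if $c\le B_n-\Delta_n-A|\bar c|$. It ends in $W^-$ if $c\ge B_n+\Delta_n+A|\bar c|$.*

*(ii) For some $\Gamma=\Gamma(\theta)\in[1,A]$,*

$$\partial_\theta B_n=f_2\Gamma\,(\cos\theta+O(\ell)),\qquad \partial_\theta^2B_n=f_2\Gamma\,(-\sin\theta+O(\ell)).$$

*Proof.* **Definition of the margin.** For $n\ge1$, the parts of the window before and after step 0 are $n$-complete. By Lemma 1 and (A$_n$), a solution starting in $W^+$ ends in $W^+$ when $c=-F_c/2$, and in $W^-$ when $c=F_c/2$.

Take $\bar c=0$ and start from $P$. By Eq. (4), the final value of $\Lambda=y+\sigma x$ has negative derivative with respect to $c$. Also $\Lambda>0$ on $W^+$ and $\Lambda<0$ on $W^-$. Define $B_n$ as the unique $c$ for which the final value of $\Lambda$ vanishes, and call the corresponding solution the *reference solution*. The implicit function theorem gives the stated regularity.

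**Undecided solutions.** Call a solution *undecided* if it starts the window in $W^+$ and ends it in neither well. The reference solution is undecided.

Call a step $k\ne0$ of the window *free* if it lies in no block of level below $n$ belonging to a visit other than step 0. A free step is not a 1-visit. Its endpoints are joined to the window's endpoint on the same side by $n$-complete intervals.

By (A$_n$) and Lemma 1(i), an undecided solution lies in $W^+$ outside the cores of the free steps $k<0$, and in step 0 before the collar. It lies in neither well outside the cores of the free steps $k>0$, or in step 0 after the collar. Otherwise it would end the window in a well. Lemma 1(ii) then places it in $|x|<1-\eta$ at all but $C_\ell$ of these times per step.

Among the first $N$ steps on either side of step 0, at most

$$\sum_j\frac{2N}{R_j}(2M_j+1)\le\ell N$$

are not free. Indeed, a relevant $j$-visit satisfies $R_j\le|k|\le N+M_j$, which forces $|k|\le2N$.

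Put $t_c=T/2$. For two undecided solutions, possibly equal, we conclude that $\chi=b$ before $t_c$ and $\chi=a$ after $t_c$, apart from exceptional times. The exceptional times between $t_c$ and $t$ have total length at most $C(\kappa T+\ell|t-t_c|)$.

Let $\lambda=\min(\alpha,\gamma)/2$ and normalize $\psi(t_c)=1$. For $t$ between $t_c$ and $s$, Eq. (5) gives

$$\psi(s)\le\psi(t)\exp\big(C\kappa T+C\ell|t-t_c|-\lambda|s-t|\big). \tag{9}$$

In particular, $\psi(s)\le\exp(C\kappa T-\lambda|s-t_c|)$. Since $p$ is bounded, $\Psi=\int_{\mathcal C}\psi\ge e^{-C\kappa T}$. We fix $C_0$ so that $\int\psi\le A\Psi$, where unmarked integrals are over the window.

**Proof of (i).** Apply Eq. (4) to the difference between an undecided solution and the reference solution. Here $h_1=0$ and $h_2=(B_n-c)\mathbf 1_{\mathcal C}-\bar c$. If $L$ is half the length of the window, then

$$|c-B_n|\le A|\bar c|+e^{C\kappa T-\lambda L}<A|\bar c|+\Delta_n .$$

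The last inequality uses $\Delta_n\ge e^{-\ell^2(M_n+2)T}$, with $L=\ell T$ for $n=0$ and $L=(M_n+\frac12)T$ otherwise.

For every other $c$, the solution ends in one of the two disjoint closed wells. Continuity in $c$, starting from $c=\mp F_c/2$, identifies the well.

**Proof of (ii).** Differentiate the reference solution with respect to $\theta$. Then $\xi$ vanishes at both ends of the window, and $h_2=F_\theta-(\partial_\theta B_n)\mathbf 1_{\mathcal C}$. Equation (4) gives

$$\Psi\,\partial_\theta B_n=\int\psi F_\theta . \tag{10}$$

Hence $|h_2|\le(1+A)f_2$. Integrate the first of Eqs. (4) from the left end when $t\le t_c$, and from the right end when $t\ge t_c$. Using Eq. (9) and then the second of Eqs. (4), we obtain

$$|\xi(t)|+|x_\theta(t)|\le f_2\exp(C\kappa T+C\ell|t-t_c|).$$

A second differentiation has $h_1=-g_{xx}x_\theta^2$ and gives

$$\Psi\,\partial_\theta^2B_n=\int\psi F_{\theta\theta}-\int\psi\,(\sigma-p)\,g_{xx}\,x_\theta^2 . \tag{11}$$

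The last integral is at most $f_2^2e^{C\kappa T}$ in modulus. This is below $\ell f_2\Psi$, since $f_2\le e^{-\ell^3T}$ and $\kappa=\ell^4$.

The integral of $\psi$ outside the core of step 0 is also below $\ell\Psi$. Inside that core, $F_\theta=f_2(\cos\theta+O(\ell))$ and $F_{\theta\theta}=f_2(-\sin\theta+O(\ell))$. Equations (10) and (11) now give (ii), with $\Gamma=\Psi^{-1}\int_{\rm core}\psi$. ∎

### D. The critical amplitude

**Lemma 3.** *There are an amplitude $f_1$ and intervals $I_n$, shrinking to a point $\varphi_*$, such that (A$_n$) holds for all $n\ge1$. Each $B_n$ has a unique minimizer $\varphi_n$ in $I_n$, with $|\varphi_n-\varphi_*|\le\delta_{n+1}/2$ and*

$$-3\Delta_n+\tfrac18f_2|\theta-\varphi_n|^2\le B_n(\theta)\le3\Delta_n+Af_2|\theta-\varphi_n|^2\qquad(\theta\in I_n). \tag{12}$$

*Proof.* On the arc $|\theta+\pi/2|\le1$, Lemma 2(ii) gives $f_2/4\le\partial_\theta^2B_n\le2Af_2$. It also shows that $B_0$ first increases and then decreases on the complementary arc. Thus $B_0$ has a unique minimizer $\varphi_0=-\pi/2+O(\ell)$.

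At each level we take $I_{n+1}$ to be centered at $\varphi_n$. We construct nested compact intervals $J_n$ of amplitudes $f_1$ on which $|\min B_n|\le3\Delta_n$, with the values $3\Delta_n$ and $-3\Delta_n$ at the two endpoints.

For $f_1=F_c-m$ and $c=m/2$, the forcing in the core is at least $-F_c+m/4$. Comparison with $P(-F_c+m/4)$ gives $B_0>m/2$. For $f_1=F_c+m$ and $c=-m/2$, Lemma 1(iii) gives $B_0<-m/2$. The intermediate value theorem provides $J_0$.

Let $f_1\in J_n$. On the domain of $B_n$ outside $I_{n+1}$,

$$B_n\ge-3\Delta_n+\tfrac18f_2\delta_{n+1}^2=15\Delta_n .$$

For $n=0$, Lemmas 1(i) and 2(i) now give (A$_1$).

For $n\ge1$, divide an $(n+1)$-complete interval into its $n$-blocks and the gaps between them. The gaps are $n$-complete by Eq. (8), so (A$_n$) applies to them. Across the block of an even visit, $W^+$ is preserved by Lemma 2(i). The well $W^-$ is preserved in the central step by Lemma 1(i), and on both sides of it by (A$_n$). Odd visits are symmetric. This proves (A$_{n+1}$), so $B_{n+1}$ is defined on $I_{n+1}$.

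The reference solution of level $n+1$ is undecided in the window of level $n$, by the classification in the proof of Lemma 2. Hence $|B_{n+1}-B_n|\le\Delta_n$ on $I_{n+1}$. Convexity then gives

$$|\min B_{n+1}-\min B_n|\le\Delta_n,\qquad |\varphi_{n+1}-\varphi_n|\le4(\Delta_n/f_2)^{1/2}=\delta_{n+1}/3 .$$

So $\varphi_{n+1}$ is an interior minimizer and $I_{n+2}\subset I_{n+1}$. Being unique, $\varphi_{n+1}$ depends continuously on $f_1$.

At the endpoints of $J_n$, the values of $\min B_{n+1}$ have opposite signs and modulus at least $2\Delta_n>3\Delta_{n+1}$. This provides $J_{n+1}$. Finally, take $f_1\in\bigcap J_n$ and $\varphi_*=\lim\varphi_n$. ∎

We fix this amplitude from now on. The letter $K$ denotes constants that may depend on all circuit parameters, on $\theta$ and on the initial states, but not on time or on the coupling.

If $\theta\in I_n\setminus I_{n+1}$, then $|\theta-\varphi_*|\ge\delta_{n+1}/2$. Equation (12) therefore gives

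$$B_n(\theta)+\Delta_n\le K|\theta-\varphi_*|^2 . \tag{13}$$

Thus the wells become arbitrarily fragile near the phase $\varphi_*$.

### E. The two attractors

By the Borel–Cantelli lemma, almost every $\theta$ satisfies, for each $\zeta>0$,

$$|\theta_k-\varphi_*|\ge K_\zeta^{-1}(1+|k|)^{-1-\zeta}\qquad(k\in\mathbb Z), \tag{14}$$

where distances are taken on the circle. We consider only these phases. A $j$-visit at step $k$ then requires

$$M_j\le K\ln(2+|k|). \tag{15}$$

Call an index *clear* if it is interior to no block of any level. Call a step *clear* if it lies in no block. By Eqs. (7) and (15), an interval $[i,i']$ contains at most

$$\ell\,(i'-i)+K\ln(2+|i|+|i'|) \tag{16}$$

steps that are not clear.

An interval between clear indices is $n$-complete for large $n$. Hence a solution lying in a well at a clear index lies in that well at all later clear indices, and outside the cores of all later clear steps.

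Suppose that two solutions lie in the same well at a clear index $i\ge0$. Equations (5), (6) and (16) give

$$|e(t)|\le K(2+t)^Ke^{-\alpha(t-iT)/2}\,|e(iT)|\qquad(t\ge iT). \tag{17}$$

The same bound holds for the linearization along either solution.

*Proof of Theorem 1(a) and (b).* Start a solution from $\pm Q$ at time $-iT$, and let $i\to\infty$. Its value at time 0 converges monotonically to a limit $X^\pm(\theta)$, which is an invariant graph. Taking $-i$ clear shows that the trajectory of $X^\pm$ lies in $W^\pm$ at every clear index. Together with Eq. (17), this proves (a).

Every solution lying in $W^\pm$ at a clear index converges to the trajectory of $X^\pm$. The corresponding initial states form a set with nonempty interior. Let $\Sigma(\theta)$ be the Borel set of the remaining initial states.

By Lemma 1(ii) and Eq. (16), a solution from $\Sigma(\theta)$ satisfies $|x|<1-\eta$ for all but an asymptotic fraction $C\ell$ of the time. If two distinct points of $\Sigma(\theta)$ were ordered, Eqs. (5) and (6) would make their difference unbounded. This is impossible in $\mathcal K$. Hence $\Sigma(\theta)$ meets each line $z-x=\text{const}$ at most once, and it has measure zero. ∎

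## III. Synchronization of the Coupled SNAs

Let Eq. (1) be the drive. The response $v'=(x',y')$ obeys

$$\dot x'=y'-g(x')+\varepsilon(x-x'),\qquad \dot y'=-\sigma y'-\beta x'+F(t). \tag{18}$$

Define the synchronization time by $t_\varepsilon=\sup\{t\ge0:|x(t)-x'(t)|\ge1\}$, with $t_\varepsilon=0$ if this set is empty. At $\varepsilon=0$ it is infinite for states in opposite basins.

**Theorem 2.** *Take the parameters of Theorem 1. For almost every $\theta$, every initial drive state outside $\Sigma(\theta)$ and every initial response state, the following hold.*

*(a) For every $\varepsilon>0$, the difference $v-v'$ tends to zero exponentially.*

*(b) For all small $\varepsilon>0$, $\;t_\varepsilon\le K\varepsilon^{-\tau/2}$.*

*(c) If the initial states lie in opposite basins, then $t_\varepsilon\ge\varepsilon^{-1/2+o(1)}$ as $\varepsilon\to0$.*

*In particular, for $\tau=1$ and opposite basins, $\ln t_\varepsilon/\ln(1/\varepsilon)\to1/2$.*

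### A. The difference system

Whichever regions the two circuits occupy, $e=v-v'$ satisfies

$$\dot e_x=e_y-(\chi+\varepsilon)e_x,\qquad \dot e_y=-\sigma e_y-\beta e_x,\qquad \chi(t)\in[a,b].$$

For $\varepsilon>-a$, the standard energy $V=\beta e_x^2+e_y^2$ obeys $\dot V\le-2\min(a+\varepsilon,\sigma)V$. This proves (a) in that range. The estimate also applies to the piecewise linear example of [10], so the upper limit $\varepsilon\approx28.5$ reported there is not a property of the exact equations.

Now let $0<\varepsilon\le-a$. Since $g_x+\varepsilon\le b-a<\sigma-2\mu$, Eq. (18) is cooperative in $(x',z')$. In these coordinates the coupling adds $\varepsilon(x-x')(1,\mu)$ to the vector field. The drive is itself a solution of Eq. (18). Any response therefore lies between one response below the drive and one above it, and it suffices to treat these two.

By symmetry, assume that the drive lies in $W^-$ at all large clear indices. We call solutions of Eq. (1) *uncoupled*.

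A response below the drive is pushed upward. It lies between the drive and the uncoupled solution with the response's initial state. After entering $\mathcal K$, that solution lies in $W^-$ whenever the drive does. Equation (17) gives convergence, uniformly in $\varepsilon$.

A response above the drive is pushed downward. From any time onward, it lies below the uncoupled solution starting from its current state. In particular, it enters $\mathcal K$ in a time bounded independently of $\varepsilon$. By Eq. (17), it remains to show that it lies in $W^-$ at some large clear index.

### B. Capture of the response

Let $d>0$ be small, and let $k$ be the first positive even integer with $|\theta_k-\varphi_*|\le d$. By (H3), the rotation by $2\pi r$ is $d$-dense after $Cd^{-\tau}$ iterations. Thus $k\le Cd^{-\tau}$, while $k\to\infty$ as $d\to0$.

Choose $n$ with $\theta_k\in I_n\setminus I_{n+1}$, and put $i=k+M_n+1$. By Eq. (15), $M_n\le K\ln(2+k)$.

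We claim that, for small $d$, no block of a visit $k'\ne k$ has $k$ or $i$ in its interior. For levels $j\le n$ this follows from Eqs. (7) and (8).

For $j>n$ we have $\delta_j\le\delta_{n+1}\le2d$, so $|\theta_{k'}-\varphi_*|\le4d$. Then (H3) gives $|k-k'|\ge d^{-1/\tau}/C$. If the block of $k'$ met $[k,i]$, however, Eq. (15) would give

$$|k-k'|\le M_j+M_n+1\le K\ln(2+k+|k-k'|).$$

This would imply $|k-k'|\le K\ln(1/d)$, a contradiction. The claim follows.

Consequently $i$ is clear. Moreover, the interval from any earlier clear index to $k$ is complete at all sufficiently high levels. The drive therefore lies in $W^-$ at index $k$, and throughout the even step $k$.

Let $w$ be the uncoupled solution starting from $Q$ at index $k-M_n$. Then $v'\le w$, and (A$_n$) shows that $w\in W^+$ at the start of the collar of step $k$. Let $v''$ be the solution of Eq. (18) that equals $w$ at this instant. Throughout the collar,

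$$v\le v'\le v''\le w .$$

The difference $w-v''$ satisfies a cooperative linear system with bounded coefficients and the nonnegative source $\varepsilon(x''-x)(1,\mu)$. Initially $x''-x\ge2$. All speeds are bounded, so $x''-x\ge1$ during a fixed initial time. At the end of the collar we obtain

$$w-v''\ge K^{-1}\varepsilon\,(1,1).$$

Let $w_c$ be the solution with the same initial state as $w$ and with bias $c$ in this collar. At the end of the collar, $|w-w_c|\le Kc$. Hence there is $\nu>0$, independent of $\varepsilon$ and $d$, such that $c=\nu\varepsilon\le F_c/2$ and $v'\le w_c$ at that time. The inequality persists afterwards, because the response is pushed downward.

If $Kd^2\le\nu\varepsilon$, Eq. (13) gives $c\ge B_n(\theta_k)+\Delta_n$. By Lemma 2(i), $w_c$ lies in $W^-$ at index $i$. So does the response. This proves Theorem 2(a).

For small $\varepsilon$ we may take $d=(\nu\varepsilon/K)^{1/2}$, which gives $i\le K\varepsilon^{-\tau/2}$. By Eq. (17), the error is below 1 for $t\ge2iT$. This proves Theorem 2(b).

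### C. Lower bound on the synchronization time

Let the response start in the basin of $X^+$. Choose a large clear index $i_0$ at the end of a clear step. We may assume that at $i_0$ the drive lies in $W^-$ and the uncoupled response lies in the interior of $\mathcal K$, strictly above $P$. Strictness holds because the forcing exceeds $-F_c+m$ after the core and Eq. (2) is strongly cooperative.

For small $\varepsilon$, the coupled response has the same properties at $i_0$, with a fixed margin. It then stays in $\mathcal K$, so $|x-x'|\le D$ for a constant $D$.

Compare the response with the system

$$\dot x=y-g(x)-D\varepsilon,\qquad \dot y=-\sigma y-\beta x+F .$$

In the variables $(x,\,y-D\varepsilon)$, this is Eq. (1) with the constant bias $\bar c=\sigma D\varepsilon$. The response therefore stays above the solution with this bias that starts from $P$ at index $i_0$.

Let $n$ be the largest integer with $\bar c\le\Delta_{n-1}/A$. Then (A$_n$) applies to the biased solution. Also $\Delta_n<A\bar c$, so $\delta_{n+1}\le K\sqrt\varepsilon$. By Eq. (12), there is $K_1$ such that every $n$-visit with $|\theta_k-\varphi_*|\ge K_1\sqrt\varepsilon$ lies outside $I_{n+1}$ and satisfies

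$$B_n(\theta_k)\ge\Delta_n+A\bar c .$$

Let $k_\varepsilon$ be the first $k\ge i_0$ with $|\theta_k-\varphi_*|<K_1\sqrt\varepsilon$. The division into blocks and gaps used in Lemma 3 shows that the biased solution lies in $W^+$ at all clear indices between $i_0$ and $k_\varepsilon$. At these indices $x'-x\ge2$.

Equation (14) gives $k_\varepsilon\ge\varepsilon^{-1/2+o(1)}$. By Eq. (16), there is a clear index in $[k_\varepsilon/2,k_\varepsilon]$ when $\varepsilon$ is small. Thus $t_\varepsilon\ge k_\varepsilon T/2$, which proves Theorem 2(c). ∎

### D. Strangeness of the attractors

The proof of Theorem 2 did not use Theorem 1(c), which we now deduce from it.

Suppose that $X^+$ agrees almost everywhere with a continuous function on some interval. Finitely many rotations of this interval cover the circle. By invariance, $X^+$ then agrees almost everywhere with a continuous invariant graph $\tilde X$.

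We use the following result [14]. For a continuous matrix cocycle $\mathcal A$ over an irrational rotation, with largest Lyapunov exponent $\lambda_1$,

$$\limsup_{N\to\infty}\;\sup_\theta\;\frac1N\ln\|\mathcal A_N(\theta)\|\le\lambda_1 .$$

Since the exponent of $\tilde X$ is negative, some iterate of the time-$2T$ map has derivative of norm at most $1/4$ along the whole graph. This iterate maps each sufficiently thin tube around $\tilde X$ into the tube of half the radius.

A bounded drive changes this iterate by only $O(\varepsilon)$. For small $\varepsilon>0$, a response starting on $\tilde X$ therefore stays within distance 1 of the trajectory of $\tilde X$ forever. Take a typical phase and start the drive on $X^-$. At every clear index we then have $x'>0$ and $x<-1$, contrary to Theorem 2(a). The graph $X^-$ is treated symmetrically. This completes the proof of Theorem 1. ∎

The same persistence argument shows that two disjoint continuous invariant tori with negative exponents always have a positive synchronization threshold.

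## IV. Conclusion

We have proved that the quasiperiodically forced series LCR circuit can carry two coexisting SNAs that synchronize under every positive unidirectional coupling. The mechanism is global. At a forcing phase a distance $d$ from the critical phase, the response tolerates a disturbance only of order $d^2$. Coupling of strength $\varepsilon$ therefore captures it once the phase comes within order $\sqrt\varepsilon$ of the critical value. For golden-mean forcing this takes a time $\varepsilon^{-1/2+o(1)}$. The MSF does not detect this process, since it is already negative at $\varepsilon=0$.

The theorems concern a critical value of $f_1$, slow forcing and an exponentially small second amplitude. The corners of the diode may be rounded on an exponentially small scale, but Eq. (11) does not allow them to be exactly sharp. Sharp corners, and the exact threshold for the underdamped example of [10], are not settled here.
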